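\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Lbb}{{\mathbb{L}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\hcA}{{\widehat{\cA}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\uchi}{{\underline{\chi}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Spec}{Spec}

\title[Rational points and Chern classes of arrangements]
{Rational points and Chern classes of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

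\begin{document}

\begin{abstract}
We give an elementary proof of Aluffi's theorem identifying the
Chern--Schwartz--MacPherson class of the complement of a free hyperplane
arrangement with the Chern class of the bundle of logarithmic vector fields.
Over $\Fbb_q$, the coordinates of the vector field $\sum (x_i^q-x_i)\partial_i$
in a logarithmic basis cut out the rational points of the complement, and the
theorem follows by counting these points with B\'ezout's theorem.

The argument does not use Terao's factorization theorem or the formula of
Musta\c{t}\u{a} and Schenck. It gives short proofs of both, over any field.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}
This note concerns two formulas of P.~Aluffi for the
Chern--Schwartz--MacPherson (CSM) class of the complement of a hyperplane
arrangement.

Let $\cA$ be a nonempty arrangement in $\Pbb^n$ over a field $k$, with union $A$
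and complement $M(\cA)$. Let $\chi(t)$ be the characteristic polynomial of the
associated central arrangement $\hcA$ in $k^{n+1}$, and put
$\uchi(t)=\chi(t)/(t-1)$. As in \cite{Alu13}, statements that mention CSM classes
assume $k$ to be algebraically closed of characteristic~$0$. Elsewhere $k$ is
arbitrary.

\begin{theorem}[\cite{Alu13}, Theorem~1.2]\label{CSMthm}
For every $\cA$, the substitution $t^i\mapsto [\Pbb^i]$ takes $\uchi(t+1)$ to
$\csm(M(\cA))\in A_*\Pbb^n$.
\end{theorem}

\begin{theorem}[\cite{Alu13}, Theorem~1.3]\label{freethm}
If $\hcA$ is free, then
\[
\csm(M(\cA))=c(\Omega^1_{\Pbb^n}(\log A)^\vee)\cap[\Pbb^n]\quad.
\]
\end{theorem}

We prove both statements in full. The first is the more general one, but it is a
formal consequence of the definition of the M\"obius function. The few lines it
takes in \S\ref{CSMsec} condense Aluffi's argument, and we claim nothing new for
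them. The difficulty lies in Theorem~\ref{freethm}, and it is the proof of this
theorem that we simplify.

\subsection{}
Aluffi deduces Theorem~\ref{freethm} from a formula of Musta\c{t}\u{a} and Schenck
(\cite{MS01}, Theorem~4.1), which rests on the Solomon--Terao formula \cite{ST87}.
The shortest derivation known to us quotes instead Terao's factorization theorem
\cite{Ter81}; see \cite{LiaoK} for a computation along these lines. This moves the
work into Terao's theorem, whose standard proof (\cite{OT92}, Theorem~4.137) again
goes through the Solomon--Terao formula. One needs the logarithmic modules of all
orders, a finiteness theorem for the homology of a complex formed from them, and an
analysis of the poles of their Hilbert series.

Other proofs apply to larger classes of divisors, and use correspondingly more:
blow-ups and the graph construction \cite{Alu12}, Riemann--Roch and the logarithmic
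comparison theorem \cite{LiaoQH}, or characteristic cycles \cite{LiaoLT, LZ25}.

\subsection{}
Our proof comes from the following observation. Every linear form $\alpha$ over
$\Fbb_q$ is sent to $\alpha^q-\alpha$ by the vector field
$\sum (x_i^q-x_i)\partial_i$. This field is therefore tangent to every hyperplane
defined over $\Fbb_q$. As an ordinary vector field it has a simple zero at each
rational point. As a {\em logarithmic\/} vector field it has no zeros on the
arrangement, because $(\alpha^q-\alpha)/\alpha$ equals $-1$ where $\alpha=0$.
For a free arrangement, the rational points of the complement thus form a reduced
complete intersection, and B\'ezout's theorem counts them
(Proposition~\ref{count}). Saito's criterion, whose short proof is included,
transfers the result to any field. Theorem~\ref{freethm} then follows from the Euler
sequence (\S\ref{freesec}).

Several ingredients are borrowed. Computing $\chi$ by counting points is the method
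of Crapo--Rota \cite{CR70} and Athanasiadis \cite{Ath96}. Yoshinaga \cite{Yos06}
uses such counts together with the derivation $\sum x_i^q\partial_i$ to study
freeness over $\Fbb_q$, taking Terao's theorem as an input. The behavior of freeness
under reduction modulo a prime is studied by Palezzato and Torielli \cite{PT18}.
Closest in spirit is the work of Denham, Garrousian, and Schulze \cite{DGS12}, who
recover $\chi$ from the class of a variety of critical points, by a geometric
deletion-restriction argument; for free arrangements that variety is a complete
intersection by \cite{CDFV11}. The step we have not seen elsewhere is the use of the
rational points themselves as the complete intersection.

\subsection{}
The same vector field handles arrangements that are only locally free. We explain
this in \S\ref{locsec}, which is not needed for Theorems~\ref{CSMthm}
and~\ref{freethm}.


\section{Chern--Schwartz--MacPherson classes and point counts}\label{CSMsec}

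\subsection{}
Let $H_1,\dots,H_d$ be the distinct hyperplanes of $\cA$, defined by linear forms
$\alpha_1,\dots,\alpha_d$ in $S=k[x_0,\dots,x_n]$, and put
$Q=\alpha_1\cdots\alpha_d$. Let $L$ be the set of intersections of hyperplanes
of $\hcA$, including $V=k^{n+1}$. The M\"obius function on $L$ is determined by
\[
\mu(V)=1\quad,\qquad \sum_{X\supseteq Y}\mu(X)=0\quad\text{for $Y\ne V$}\quad,
\]
and $\chi(t)=\sum_{X\in L}\mu(X)\,t^{\dim X}$. Note that $\chi$ depends only on $n$
and on the ranks of the subsets of $\{\alpha_1,\dots,\alpha_d\}$. Taking for $Y$ the
intersection of all the hyperplanes gives $\sum_X\mu(X)=0$, so that
\begin{equation}\label{reduced}
\uchi(t)=\sum_{X\in L}\mu(X)\,\frac{t^{\dim X}-1}{t-1}\quad.
\end{equation}

Given a point $p$ of $\Pbb^n$, let $Y\in L$ be defined by those $\alpha_j$ that
vanish at $p$. Then $p\in\Pbb X$ if and only if $X\supseteq Y$, and $p\in M(\cA)$ if
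and only if $Y=V$. The definition of $\mu$ therefore reads
\begin{equation}\label{indicator}
\one_{M(\cA)}=\sum_{X\in L}\mu(X)\,\one_{\Pbb X}\quad.
\end{equation}

\subsection{}
We use two properties of CSM classes (\cite{Mac74, Ken90}): the class
$\csm(U)=c_*(\one_U)$ is additive in the function $\one_U$, and for a nonsingular
closed subvariety $U\subseteq\Pbb^n$ it is the push-forward of $c(TU)\cap[U]$.
We write $h$ for the hyperplane class.

\begin{proof}[Proof of Theorem~\ref{CSMthm}]
If $\dim X=m$, then
\[
\csm(\Pbb X)=(1+h)^m\cap[\Pbb X]=\sum_{i=1}^m\binom mi[\Pbb^{i-1}]
\]
is the image of $((t+1)^m-1)/t$ under the substitution. Apply $c_*$ to
\eqref{indicator} and compare with \eqref{reduced}.
\end{proof}

In terms of $h$, the theorem says that
\begin{equation}\label{csmh}
\csm(M(\cA))=h^n\,\uchi(1+1/h)\cap[\Pbb^n]=h^{n+1}\chi(1+1/h)\cap[\Pbb^n]\quad,
\end{equation}
where each expression is first expanded as a polynomial in $h$.

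\subsection{}
If $k=\Fbb_q$, summing \eqref{indicator} over $\Pbb^n(\Fbb_q)$ gives the familiar
counts
\begin{equation}\label{points}
\#M(\cA)(\Fbb_q)=\uchi(q)\quad,\qquad
\#\{p\in\Fbb_q^{n+1}: Q(p)\ne0\}=\chi(q)\quad.
\end{equation}
Over any field, taking Grothendieck classes in \eqref{indicator} gives in the same
way $[M(\cA)]=\uchi(\Lbb)$, where $\Lbb$ is the class of the affine line. This is
Theorem~1.1 in~\cite{Alu13}.


\section{The Frobenius vector field}\label{frobsec}

\subsection{}
Let $D$ be the $S$-module of derivations $\theta=\sum g_m\partial_m$ such that
$\alpha_j$ divides $\theta(\alpha_j)$ for all $j$. It is graded by the degree of the
polynomials $g_m$, and it has rank $n+1$ since it contains every $Q\partial_m$.
The arrangement $\hcA$ is {\em free\/} if $D$ is a free module. In that case $D$ has
a homogeneous basis $\theta_0,\dots,\theta_n$, whose degrees $e_0,\dots,e_n$ are
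the {\em exponents\/} of $\hcA$.

We recall Saito's criterion (\cite{Sai80}; \cite{OT92}, Theorem~4.19), with its
usual proof.

\begin{lemma}[Saito]\label{saito}
Elements $\theta_0,\dots,\theta_n$ of $D$ form a basis if and only if
$\Delta=\det(\theta_i(x_m))$ is a nonzero constant multiple of $Q$.
\end{lemma}

\begin{proof}
A linear change of coordinates multiplies $\Delta$ by a nonzero constant. Choosing
$x_0=\alpha_j$ shows that $\alpha_j$ divides $\Delta$. Thus $Q$ divides the
determinant of any $n+1$ elements of $D$, and the `if' part follows from Cramer's
rule.

If the $\theta_i$ form a basis, then $\Delta$ also divides every such determinant.
With $x_0=\alpha_j$ and $Q_j=Q/\alpha_j$, the elements
$Q\partial_0,Q_j\partial_1,\dots,Q_j\partial_n$ of $D$ show that $\Delta/Q$ divides
$Q_j^n$. As $Q_1,\dots,Q_d$ have no common factor, $\Delta/Q$ is a nonzero constant.
\end{proof}

\subsection{}
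The next statement is the main step.

\begin{prop}\label{count}
Let $\hcA$ be a free arrangement over $\Fbb_q$ whose exponents are all less
than~$q$. Then $\chi(q)=(q-e_0)\cdots(q-e_n)$.
\end{prop}

\begin{proof}
The derivations $\sum x_m^q\partial_m$ and $\sum x_m\partial_m$ send a linear form
$\alpha\in S$ to $\alpha^q$ and $\alpha$, respectively, so both belong to $D$.
Expand them in a homogeneous basis $\theta_0,\dots,\theta_n$. With a new variable
$z$, we obtain
\[
\sum_m (x_m^q-z^{q-1}x_m)\,\partial_m=\sum_i f_i\,\theta_i\quad,
\]
where $f_i\in S[z]$ is a form of degree $q-e_i$. Hence
\begin{equation*}
\tag{$*$}
\alpha^q-z^{q-1}\alpha=\sum_i f_i\,\theta_i(\alpha)
\qquad\text{for every linear form $\alpha\in S$.}
\end{equation*}
Let $Z\subseteq\Pbb^{n+1}$ be the scheme $f_0=\cdots=f_n=0$, over
$\overline\Fbb_q$.

By $(*)$, $Z$ is a closed subscheme of the scheme with equations
$x_m^q=z^{q-1}x_m$, $m=0,\dots,n$. The latter does not meet $z=0$, and in the chart
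$z=1$ it is the set $\Fbb_q^{n+1}$ with its reduced structure. Therefore $Z$ is
reduced and consists of some of the points $p\in\Fbb_q^{n+1}$. We set $z=1$ and
determine which.
\begin{itemize}
\item Suppose $Q(p)\ne0$. By $(*)$ we have $\sum_i f_i(p)\,\theta_i(x_m)(p)=0$ for
all~$m$. The matrix of this linear system is invertible by Lemma~\ref{saito}, so all
the $f_i(p)$ vanish, and $p\in Z$.
\item Suppose $\alpha_j(p)=0$. Dividing $(*)$ for $\alpha=\alpha_j$ by $\alpha_j$
gives the identity of polynomials
\[
\alpha_j^{q-1}-1=\sum_i f_i\cdot\frac{\theta_i(\alpha_j)}{\alpha_j}\quad.
\]
The left-hand side equals $-1$ at $p$, so $p\notin Z$.
\end{itemize}
Thus $Z$ has $\chi(q)$ points, by \eqref{points}. On the other hand, $Z$ is a finite
reduced scheme cut out in $\Pbb^{n+1}$ by $n+1$ forms of positive degrees $q-e_i$.
By B\'ezout's theorem it has $\prod(q-e_i)$ points.
\end{proof}

\begin{example}
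Take $Q=x_0x_1x_2\prod_{l<m}(x_l^2-x_m^2)$, the nine lines of Example~6.6 in
\cite{Alu13}, and let $q>5$ be odd. A basis of $D$ is given by
$\theta_i=\sum_m x_m^{2i+1}\partial_m$, $i=0,1,2$. For $z=1$ and $\alpha=x_m$,
equation $(*)$ becomes
\[
x_m^{q-1}-1=f_0+f_1x_m^2+f_2x_m^4\quad.
\]
So $f_0+f_1u+f_2u^2$ is the remainder of $u^{(q-1)/2}-1$ modulo
$(u-x_0^2)(u-x_1^2)(u-x_2^2)$. It vanishes exactly when the $x_m^2$ are distinct
nonzero squares of $\Fbb_q$, and this happens at $(q-1)(q-3)(q-5)$ points.
\qede
\end{example}


\section{Free arrangements}\label{freesec}

\subsection{}
By Lemma~\ref{saito}, freeness is certified by finitely many polynomial identities.
These can be specialized to a finite field.

\begin{corol}[Terao's factorization theorem]\label{terao}
If $\hcA$ is a free arrangement over any field $k$, with exponents $e_0,\dots,e_n$,
then $\chi(t)=(t-e_0)\cdots(t-e_n)$.
\end{corol}

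\begin{proof}
After rescaling $\theta_0$, a homogeneous basis of $D$ satisfies
\begin{equation}\label{certificate}
\theta_i(\alpha_j)=g_{ij}\,\alpha_j\quad,\qquad \det(\theta_i(x_m))=Q
\end{equation}
with $g_{ij}\in S$. Let $R\subseteq k$ be the subring generated by the coefficients
of the polynomials $\alpha_j$, $\theta_i(x_m)$, $g_{ij}$, and by the inverses of the
nonzero minors, of all sizes, of the coefficient matrix of
$\alpha_1,\dots,\alpha_d$. Choose a maximal ideal $\mathfrak m$ of $R$. The field
$R/\mathfrak m$ is finitely generated as a ring, hence finite by the
Nullstellensatz.

Let $\Fbb_q$ be a finite extension of $R/\mathfrak m$ with $q>\max e_i$, and apply
$R\to\Fbb_q$ to all coefficients. Nonzero minors stay nonzero, so every subset of
the $\alpha_j$ keeps its rank. We obtain an arrangement of $d$ distinct hyperplanes
over $\Fbb_q$ with the same polynomial $\chi$. The identities \eqref{certificate}
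persist, so by Lemma~\ref{saito} this arrangement is free with the same exponents.
Proposition~\ref{count} now gives $\chi(q)=\prod(q-e_i)$ for infinitely many~$q$.
\end{proof}

\subsection{}\label{euler}
The dual of $\Omega^1_{\Pbb^n}(\log A)$ is the sheaf $\cT\subseteq T\Pbb^n$ of
logarithmic vector fields, that is, of those preserving the ideal of each $H_j$
(\cite{Sai80}, \S1; \cite{OT92}, Chapter~4). Consider the Euler sequence
\[
0\longrightarrow\cO\longrightarrow\cO(1)^{\oplus(n+1)}\longrightarrow T\Pbb^n
\longrightarrow0\quad.
\]
A local section $\theta=\sum g_m\partial_m$ of the middle term maps to the
derivation it induces on functions of degree~$0$. On the chart $x_m\ne0$, the
hyperplane $H_j$ has equation $a=\alpha_j/x_m$, and
\[
\theta(a)=\frac{\theta(\alpha_j)}{x_m}-a\,\frac{\theta(x_m)}{x_m}\quad.
\]
Hence $a$ divides $\theta(a)$ if and only if $\alpha_j$ divides $\theta(\alpha_j)$.
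In other words, the preimage of $\cT$ is $\widetilde D(1)$, and we have the well-known
exact sequence (cf.~\cite{LZ25}, \S2.4)
\begin{equation}\label{logeuler}
0\longrightarrow\cO\longrightarrow\widetilde D(1)\longrightarrow\cT
\longrightarrow0\quad.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{freethm}]
As $\hcA$ is free, $\widetilde D(1)\cong\bigoplus_i\cO(1-e_i)$. The Euler section
vanishes nowhere, so \eqref{logeuler} is a sequence of vector bundles. By the Whitney
formula and Corollary~\ref{terao},
\[
c(\cT)=\prod_{i=0}^n(1+h-e_ih)=h^{n+1}\chi(1+1/h)\quad.
\]
By \eqref{csmh}, capping with $[\Pbb^n]$ gives $\csm(M(\cA))$.
\end{proof}


\section{Locally free arrangements}\label{locsec}

\subsection{}
If $\cT$ is locally free but $D$ is not free, a top Chern class takes the place of
B\'ezout's product. This yields the formula of \cite{MS01}, in the following form.

\begin{theorem}[Musta\c{t}\u{a}--Schenck]\label{locthm}
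Let $k$ be any field, and assume that $\cT$ is locally free, with
$c(\cT)=\sum_{i=0}^n c_ih^i$. Then
\[
\sum_{i=0}^n c_i\,t^{n-i}=\uchi(t+1)\quad.
\]
\end{theorem}

In view of Theorem~\ref{CSMthm}, the conclusion of Theorem~\ref{freethm} therefore
holds whenever $\cT$ is locally free. The proof also accounts for the shift from $t$
to $t+1$: on $\Pbb^n$, the Frobenius vector field takes values in $\cO(q-1)$.

\begin{proof}
First let $k=\Fbb_q$. By \eqref{logeuler}, the element $\sum x_m^q\partial_m$ of $D$
defines a section $s$ of $\cT(q-1)$. In a standard affine chart with coordinates
$y_1,\dots,y_n$, and with the standard trivialization of $\cO(q-1)$,
\[
s=\sum_i(y_i^q-y_i)\frac{\partial}{\partial y_i}\quad.
\]
As a section of $T\Pbb^n(q-1)$, it vanishes on the reduced scheme $\Pbb^n(\Fbb_q)$.
Its zero scheme $Z$ as a section of $\cT(q-1)$ is a closed subscheme of this one, and
the two agree on $M(\cA)$, where $\cT=T\Pbb^n$. If $a$ is the affine linear equation
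of $H_j$ in the chart, the $\cO$-linear map $\cT\to\cO$, $\theta\mapsto\theta(a)/a$,
sends $s$ to $a^{q-1}-1$. So $Z$ does not meet $H_j$. Thus $Z$ is the reduced set of
rational points of $M(\cA)$. By \eqref{points} and \cite{Ful84}, Proposition~14.1,
\begin{equation}\label{topchern}
\uchi(q)=\int c_n(\cT(q-1))\cap[\Pbb^n]=\sum_i c_i\,(q-1)^{n-i}\quad.
\end{equation}

For arbitrary $k$, let $R\subseteq k$ be generated by the coefficients of the
$\alpha_j$ and the inverses of the nonzero minors of their matrix. On $\Pbb^n_R$, let
$\cT_R$ be the kernel of the natural map from the relative tangent sheaf to the sum
$\bigoplus_j\cO_{H_j}(1)$ of the normal sheaves. The source and target are flat
over~$R$. By generic flatness (\cite{EGA}, Th\'eor\`eme~6.9.1), so is the cokernel
after inverting a nonzero element of $R$. The image is then flat as well, and the
formation of $\cT_R$ commutes with base change. In particular
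$\cT_R\otimes_Rk=\cT$, so the closed set where $\cT_R$ fails to be locally free misses
the generic fiber. Its image in $\Spec R$ is closed, and after inverting one more
element we may assume that $\cT_R$ is a vector bundle.

The restrictions of $\cT_R$ to the fibers have the same Hilbert polynomial, and on
projective space this polynomial determines the class in $K$-theory, hence the
integers $c_i$ (\cite{Har77}, Theorem~III.9.9 and Exercise~III.5.4). Specializing as
in the proof of Corollary~\ref{terao}, we obtain
$\uchi(q)=\sum c_i(q-1)^{n-i}$ from \eqref{topchern} for infinitely many~$q$.
\end{proof}

\begin{example}
Four lines in general position in $\Pbb^2$ contain $4(q+1)-6$ rational points, so
their complement has
\[
q^2-3q+3=(q-1)^2-(q-1)+1
\]
of them. This polynomial has no integer root, so the arrangement is not free. It has
normal crossings, so $\cT$ is locally free, and Theorem~\ref{locthm} gives
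$c(\cT)=1-h+h^2$. This agrees with the value $(1+h)^3/(1+h)^4$ obtained from the
residue sequence.
\qede
\end{example}


\end{document}
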